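\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cond}[1]{(\mathrm{C}_{#1})}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf A complete classification of the extinction behaviour for}
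\medskip
\centerline{\Large\bf competing continuous-state population dynamics}
\bigskip\bigskip

{\narrower{\narrower
\noindent{\bf Abstract}
We study two populations that compete with each other through power type interactions and are driven by Brownian motions and spectrally positive stable random measures. For every choice of the parameters we determine whether each population can be the first to become extinct and whether both can stay positive forever. We also show that they never become extinct at the same time. This settles the critical cases left open by Xiong, Yang and Zhou, and covers the regime in which each population can drive the other to extinction. Rates of decay on the event of non-extinction are obtained as well.
\par}\par}

\section{Introduction and main results}

A population that tends to $0$ is said to become extinct if it reaches $0$ in finite time, and to be extinguished otherwise. For continuous-state branching processes (CSBPs) the two behaviours are separated by the integral test of Grey \cite{Grey}. For nonlinear CSBPs, whose branching rates depend on the population size, criteria were found in \cite{LYZ} and extended to critical cases in \cite{MYZ}.

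In two dimensions, Ren, Xiong, Yang and Zhou \cite{RXYZ} treated a population suppressed by an autonomous competitor. Xiong, Yang and Zhou \cite{XYZ} then introduced the model with two-way competition, obtained nearly sharp conditions, and posed the remaining critical cases as an open problem. Later work concerns other signs of the interactions: see \cite{XYZ2} for mutual enhancement and \cite{JXXY} for a predator-prey system. In this paper we classify the model of \cite{XYZ} for all values of its parameters. It is the system of stochastic differential equations
\begin{equation}\label{sde}
\left\{
\begin{aligned}
X_t&=X_0-\int_0^t[a_1X_s^{p_1+1}+\eta_1X_s^{\theta_1}Y_s^{\kappa_1}]\dd s
+\int_0^t\sqrt{2a_2X_s^{p_2+2}}\,\dd B_1(s)\\
&\qquad+\int_0^t\int_0^\infty\int_0^{a_3X_{s-}^{p_3+\alpha_1}}z\tilde N_1(\dd s,\dd z,\dd u),\\
Y_t&=Y_0-\int_0^t[b_1Y_s^{q_1+1}+\eta_2Y_s^{\theta_2}X_s^{\kappa_2}]\dd s
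+\int_0^t\sqrt{2b_2Y_s^{q_2+2}}\,\dd B_2(s)\\
&\qquad+\int_0^t\int_0^\infty\int_0^{b_3Y_{s-}^{q_3+\alpha_2}}z\tilde N_2(\dd s,\dd z,\dd u).
\end{aligned}
\right.
\end{equation}
The Brownian motions $B_i$ and the compensated Poisson random measures $\tilde N_i$ are independent, and $\tilde N_i$ has intensity $\dd s\,\mu_i(\dd z)\dd u$, where
\[
\mu_i(\dd z)=\frac{\alpha_i(\alpha_i-1)}{\Gamma(\alpha_i)\Gamma(2-\alpha_i)}z^{-1-\alpha_i}\dd z,\qquad \alpha_i\in(1,2).
\]
We take $X_0,Y_0,\kappa_i,\eta_i>0$ and $a_j,b_j\ge0$, with $a_2+a_3>0$ and $b_2+b_3>0$. In \cite{XYZ} the exponents $\theta_i,p_j,q_j$ are nonnegative. Here they are any real numbers with $p_3\ge-\alpha_1$ and $q_3\ge-\alpha_2$, so that competing Feller diffusions and competing stable CSBPs are included.

\begin{definition}
Let $\sigma_n$ be the first exit time of $(X,Y)$ from $(1/n,n)^2$, and let $\tau:=\lim_n\sigma_n$. A c\`adl\`ag adapted process $(X,Y)$ is a solution if it satisfies \eqref{sde} up to each $\sigma_n$, and $X_t=\limsup_nX_{\sigma_n-}$, $Y_t=\limsup_nY_{\sigma_n-}$ for $t\ge\tau$.
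\end{definition}

The coefficients are locally Lipschitz on $(0,\infty)^2$ and the jump rates are nondecreasing. As in \cite{XYZ}, we work with the unique solution, which is strong Markov; see \cite[Lemma A.1]{RXYZ}. Let $\tau_0^-(X)$ and $\tau_0^-(Y)$ be the hitting times of $0$, and let $\tau_0^-$ be their minimum. The system is frozen at $\tau_0^-$, so $\tau_0^-(X)<\infty$ means that $X$ reaches $0$ no later than $Y$. Put
\begin{align*}
p&:=\min\{p_j:a_j>0\},& \hat p&:=\min\{p_j:a_j>0,\ j=2,3\},& a&:=\textstyle\sum_ja_j1_{\{p_j=p\}},\\
q&:=\min\{q_j:b_j>0\},& \hat q&:=\min\{q_j:b_j>0,\ j=2,3\},& b&:=\textstyle\sum_jb_j1_{\{q_j=q\}}.
\end{align*}
The exponents $\hat p$ and $\hat q$ measure the size of the noise alone. They do not occur in the conditions of \cite{XYZ}, but they are needed in the critical cases. All the results below hold for every initial state.

\begin{theorem}\label{t1}
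\begin{itemize}
\item[\rm(i)] $\PP\{\tau_0^-(X)<\infty\}>0$ iff $p<0$ or $\theta_1<1$, and $\PP\{\tau_0^-(Y)<\infty\}>0$ iff $q<0$ or $\theta_2<1$.
\item[\rm(ii)] $\PP\{\tau_0^-(X)=\tau_0^-(Y)<\infty\}=0$ for all values of the parameters.
\item[\rm(iii)] If $p\wedge q<0$, then $\PP\{\tau_0^-<\infty\}=1$.
\end{itemize}
\end{theorem}

For nonnegative exponents with $\theta_1\vee\theta_2\ge1$, assertions (i) and (ii) are in \cite[Theorem 1.2 and Lemma 3.5]{XYZ}. The main new point is (ii) when both populations can reach $0$.

It remains to decide whether extinction is certain when $p,q\ge0$ and, without loss of generality, $\theta_2<1$. Near the origin, the per capita rates of decrease are governed by the four \emph{principal terms}
\begin{equation}\label{principal}
ax^p,\quad \eta_1x^{\theta_1-1}y^{\kappa_1}\quad\text{for }X,\qquad\qquad
by^q,\quad \eta_2x^{\kappa_2}y^{\theta_2-1}\quad\text{for }Y.
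\end{equation}
Let $\gamma>0$ and substitute $y=ux^\gamma$. The smallest power of $x$ that appears is
\[
m=m(\gamma):=\min\{p,\ \theta_1-1+\gamma\kappa_1,\ \gamma q,\ \kappa_2+\gamma(\theta_2-1)\}.
\]
The terms attaining it contribute $x^mF_\gamma(u)$ to the drift of $\ln(YX^{-\gamma})$, where
\[
F_\gamma(u):=\gamma a1_{\{p=m\}}+\gamma\eta_1u^{\kappa_1}1_{\{\theta_1-1+\gamma\kappa_1=m\}}
-bu^q1_{\{\gamma q=m\}}-\eta_2u^{\theta_2-1}1_{\{\kappa_2+\gamma(\theta_2-1)=m\}}.
\]
We call $\gamma$ \emph{quiet} if $\min\{\hat p,\gamma\hat q\}>m(\gamma)$. A zero $u_*>0$ of $F_\gamma$ is \emph{repelling} if $(u-u_*)F_\gamma(u)>0$ for all $u\ne u_*$ near $u_*$.

\begin{condition}
We say that $\Cond{\gamma}$ holds if $\gamma$ is quiet and there are $0<u_1<u_2$ with $F_\gamma(u_1)\ge0\ge F_\gamma(u_2)$. Equivalently, $\gamma$ is quiet and $F_\gamma$ has a zero that is not repelling.
\end{condition}

For $q\ge0$ and $\theta_2<1$ write
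\[
\beta:=\frac{\kappa_2}{q+1-\theta_2}.
\]

\begin{theorem}\label{t2}
Let $p,q\ge0$ and $\theta_1\ge1>\theta_2$. Then $0<\PP\{\tau_0^-(Y)<\infty\}<1$ if one of the following holds:
\begin{itemize}
\item[\rm(a)] $\min\{p,\ \theta_1-1+\beta\kappa_1\}<\beta q$;
\item[\rm(b)] $p=q=0$ and $\beta a>b$;
\item[\rm(c)] $\theta_1=1$, $\kappa_1=q$ and $\beta\eta_1>b$;
\item[\rm(d)] $\theta_1=1$, $\kappa_1=q$, $\beta\eta_1=b$, $p=\beta q$ and $\hat q>q$;
\item[\rm(e)] $\Cond{\beta}$.
\end{itemize}
In all other cases $\PP\{\tau_0^-(Y)<\infty\}=1$.
\end{theorem}

The sufficiency of (a)--(c) is \cite[Theorem 1.3]{XYZ}. Almost sure extinction was proved in \cite[Theorem 1.4]{XYZ} when the inequality in (a) is strictly reversed, and when $p=q=0$ and $\beta a<b$. Theorem \ref{t2} decides all the remaining cases, and so solves the problem in \cite[Remark 1.5(ii)]{XYZ}.

When $\theta_1,\theta_2<1$, it is shown in \cite{XYZ} only that $\PP\{\tau_0^-<\infty\}>0$. The next theorem classifies this regime.

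\begin{theorem}\label{t3}
Let $p,q\ge0$ and $\theta_1,\theta_2<1$, and put $\beta':=(p+1-\theta_1)/\kappa_1$. Then $0<\PP\{\tau_0^-<\infty\}<1$ if one of the following holds:
\begin{itemize}
\item[\rm(a)] $p=q=0$ and $\beta'<b/a<\beta$;
\item[\rm(b)] $p,q>0$ and $\beta'<p/q<\beta$;
\item[\rm(c)] $p,q>0$, $\beta'\le p/q\le\beta$ and $\Cond{p/q}$.
\end{itemize}
In all other cases $\PP\{\tau_0^-<\infty\}=1$.
\end{theorem}

Our last theorem describes how $Y$ is extinguished when it escapes extinction.

\begin{theorem}\label{t4}
Let $p,q\ge0$ and $\theta_2<1$. If $\Cond{\beta}$ holds, then $F_\beta$ has exactly one zero $u_*$ that is not repelling. Otherwise put $u_*:=\infty$. Almost surely on $\{\tau_0^-=\infty\}$, as $t\to\infty$,
\begin{itemize}
\item[\rm(i)] $Y_tX_t^{-\beta}\to u_*$;
\item[\rm(ii)] $t^{-1}\ln Y_t\to-b$ if $q=0$, and $\ln Y_t/\ln t\to-1/q$ if $q>0$;
\item[\rm(iii)] $t^{1/q}Y_t\to[q(b+\eta_2u_*^{\theta_2-1-q})]^{-1/q}$ if $\hat q>q>0$.
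\end{itemize}
\end{theorem}

\begin{remark}
Write $s:=1-\theta_2$.

(i) In the setting of Theorem \ref{t2}, for $0\le k<q$ let
\[
c_k:=\min_{u>0}\,(bu^{q-k}+\eta_2u^{-s-k})
=(q+s)\Big(\frac b{s+k}\Big)^{\frac{s+k}{q+s}}\Big(\frac{\eta_2}{q-k}\Big)^{\frac{q-k}{q+s}}.
\]
If $\theta_1>1$ and $\theta_1-1+\beta\kappa_1=\beta q<p$, then $Y$ can escape extinction iff $\hat q>q$ and $\beta\eta_1\ge c_{\kappa_1}$. In this case $Y$ survives by suppressing $X$. If $0<p=\beta q<\theta_1-1+\beta\kappa_1$, then $Y$ can escape extinction iff $\hat p>p$, $\hat q>q$ and $\beta a\ge c_0$. For the one-sided model, the inequality $\beta a<c_0$ appears in \cite[Theorem 1.9(ii)]{RXYZ} as a sufficient condition for almost sure extinction.

(ii) Extinction is certain when $p=q=0$ and $\beta a=b$. An analogous result for the predator-prey system with exactly multiplicative coefficients is \cite[Theorem 1.7(ii)(b)]{JXXY}.

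(iii) Suppose that the two equations have the same parameters, with $p,s>0$, $\kappa_i=\kappa$ and $\eta_i=\eta$. Non-extinction is possible for $\kappa>p+s$ and impossible for $\kappa<p+s$. For $\kappa=p+s$ we have
\[
F_1(\e^v)=2\e^{pv/2}\big[\eta\sinh((p/2+s)v)-a\sinh(pv/2)\big],
\]
so non-extinction is possible iff $\hat p>p$ and $\eta(p+2s)<ap$. At equality $F_1$ has a repelling triple zero. In contrast with (i), the threshold then belongs to the regime of almost sure extinction.
\end{remark}

Ratios of the form $YX^{-\gamma}$ were used in \cite{XYZ} to build Lyapunov functions. We study them along paths instead. If both populations tend to $0$, then $\ln Y_t/\ln X_t$ converges to some $\gamma$. In the critical cases, noise of leading order pushes a bounded ratio $YX^{-\gamma}$ into a region where one population dies alone. If $\gamma$ is quiet, the ratio follows an ordinary differential equation with summable perturbations, as in one-dimensional stochastic approximation \cite{Pem07}.

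The main step is to exclude convergence to a repelling zero (Proposition \ref{repel}). We follow the scheme of Pemantle \cite{Pem90}: the noise first moves the process away from the unstable point, and the drift then keeps it away. See \cite{RT} for results of this kind in continuous time. In our setting the zero may be degenerate, and the lower order drift terms may be much larger than the noise. We therefore measure the distance to an exact solution of the drift equation.

Section \ref{criteria} collects criteria for extinction and non-extinction. The theorems are proved in Section \ref{proofs}. Section \ref{appendix} contains two deterministic lemmas and the proof of Proposition \ref{force}.

\section{Criteria for the extinction behaviour}\label{criteria}

We use the coordinates $z=(\xi,\zeta):=(-\ln x,-\ln y)$ and regard functions of $(x,y)$ as functions of $z$. Let $Z_t=(\xi_t,\zeta_t):=(-\ln X_t,-\ln Y_t)$ for $t<\tau$, and write $\PP_z$ for its law when $Z_0=z$. Define
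\begin{align*}
A_1&:=\textstyle\sum_ja_jx^{p_j},&I_1&:=\eta_1x^{\theta_1-1}y^{\kappa_1},&D_1&:=a_2x^{p_2},&J_1&:=a_3x^{p_3},\\
A_2&:=\textstyle\sum_jb_jy^{q_j},&I_2&:=\eta_2x^{\kappa_2}y^{\theta_2-1},&D_2&:=b_2y^{q_2},&J_2&:=b_3y^{q_3},
\end{align*}
and
\[
R_i:=A_i+I_i,\quad S_i:=D_i+J_i,\quad
\Lambda_i(t):=\int_0^tR_i(Z_s)\dd s,\quad Q_i(t):=\int_0^tS_i(Z_s)\dd s.
\]
Note that $S_i\le A_i$, and so $Q_i\le\Lambda_i$.

The letters $c,C$ denote positive constants that may change from line to line and do not depend on the initial state. Limits in $t$ are taken as $t\uparrow\tau$, and ``eventually'' means for all $t<\tau$ close enough to $\tau$. A first time that is not attained before $\tau$ is set equal to $\tau$. Local martingales are defined on $[0,\tau)$. Optional stopping and Doob's inequality are applied at the times $\rho_n:=\sigma_n\wedge n$, after which we let $n\to\infty$. Since $X$ and $Y$ have no negative jumps, $\rho_n<\tau$.

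Let $\nu_i$ be the image of $\mu_i$ under $z\mapsto\ln(1+z)$. Its density is a multiple of $\e^w(\e^w-1)^{-1-\alpha_i}$. Hence the density is
\begin{equation}\label{nu}
\le Cw^{-1-\alpha_i}\ \text{ for }w>0,\qquad \ge cw^{-1-\alpha_i}\ \text{ for }w\le1,\qquad \le C\e^{-w}\ \text{ for }w\ge1.
\end{equation}
Integration by parts gives $\int_0^\infty[z-\ln(1+z)]z^{-1-\alpha}\dd z=\Gamma(2-\alpha)\Gamma(\alpha-1)/\alpha$, that is, $\int_0^\infty[z-\ln(1+z)]\mu_i(\dd z)=1$. By It\^o's formula and the scaling property of $\mu_i$,
\begin{equation}\label{log}
\xi_t=\xi_0+\Lambda_1(t)-M_1(t),\qquad \zeta_t=\zeta_0+\Lambda_2(t)-M_2(t).
\end{equation}
Here $M_i$ is a locally square integrable martingale with $\dd\langle M_i\rangle\le C_0\dd Q_i$ for a constant $C_0$. Moreover, if $g\in C^2(\RR^2)$ and $\partial_ig,\partial_i^2g$ are bounded, then $g(Z_t)-\int_0^t\LL g(Z_s)\dd s$ is a local martingale, where
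\[
\LL g:=\sum_{i=1}^2R_i\partial_ig+\NN g,\qquad
\NN g:=\sum_{i=1}^2\Big[D_i\partial_i^2g+J_i\int_0^\infty\Delta_w^ig\,\nu_i(\dd w)\Big],
\]
$\Delta_w^ig(z):=g(z-w\mathbf e_i)-g(z)+w\partial_ig(z)$, and $\mathbf e_1,\mathbf e_2$ are the coordinate vectors. Define the events
\begin{align*}
\Omega_{\eps,K}&:=\{|M_i(t)|\le K+\eps Q_i(t)\text{ for all }t<\tau,\ i=1,2\},\\
\OO&:=\{\Lambda_1(\tau)=\Lambda_2(\tau)=\infty\}.
\end{align*}
By the next lemma, $\OO$ is the event that $(X_t,Y_t)\to(0,0)$.

\begin{lemma}\label{good}
{\rm(i)} $\PP_z(\Omega_{\eps,K})\ge1-8C_0/(\eps K)$ for all $z$ and $\eps,K>0$.

{\rm(ii)} Almost surely $X$ and $Y$ are bounded. If $\Lambda_1(\tau)<\infty$, then $\xi_t$ has a finite limit, and otherwise $\xi_t\sim\Lambda_1(t)$. The same holds for $\zeta$ and $\Lambda_2$.

{\rm(iii)} Almost surely $\tau=\tau_0^-$ and $\Lambda_1(\tau)+\Lambda_2(\tau)=\infty$. Up to null sets,
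\[
\{\tau_0^-(X)<\infty\}=\{\tau<\infty,\ \Lambda_1(\tau)=\infty\},\qquad
\OO=\{\tau=\infty\}\cup\{\tau_0^-(X)=\tau_0^-(Y)<\infty\}.
\]
\end{lemma}

\begin{proof}
The martingale $\tilde M_i:=\int_0^\cdot(K+\eps Q_i)^{-1}\dd M_i$ has bracket at most $C_0/(\eps K)$. Integration by parts gives $|M_i(t)|\le2(K+\eps Q_i(t))\sup|\tilde M_i|$, and (i) follows from Doob's inequality.

By (i), $\bigcup_K\Omega_{\eps,K}$ has probability one for each $\eps$. In addition, $M_i$ converges on $\{Q_i(\tau)<\infty\}$. Together with \eqref{log} this gives (ii).

If $\tau<\infty$, the sequence $Z_{\sigma_n}$ is unbounded. By (ii), some $\Lambda_i(\tau)$ is then infinite, and the populations that tend to $0$ are exactly those with $\Lambda_i(\tau)=\infty$. If $\tau=\infty$ and $\Lambda_1(\infty)<\infty$, then $X_t$ has a positive limit. Then $R_1\ge A_1$ stays bounded away from $0$, a contradiction. The same applies to $\Lambda_2$, and (iii) follows.
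\end{proof}

Call an event $E$ \emph{hereditary} if it is determined by the path of $Z$ and, whenever a path belongs to $E$, so does its shift by any $t<\tau$. The event $\OO$ is hereditary. We use L\'evy's zero-one law in the following form.

\begin{proposition}\label{zeroone}
Let $E$ be hereditary and let $\mathcal D\subset\RR^2$ be closed. If $\sup_{z\in\mathcal D}\PP_z(E)<1$, then almost surely on $E$ we have $Z_t\notin\mathcal D$ eventually.
\end{proposition}

\begin{proof}
Write the supremum as $1-\delta$. Let $E^*$ be the event that $Z$ visits $\mathcal D$ at times arbitrarily close to $\tau$. The strong Markov property at the first visit after $\rho_n$ gives $\PP(E^c\,|\,\mathscr F_{\rho_n})\ge\delta\PP(E^*\,|\,\mathscr F_{\rho_n})$. Letting $n\to\infty$ we get $1_{E^c}\ge\delta1_{E^*}$ almost surely.
\end{proof}

A principal term of $R_2$, that is, $by^q$ or $I_2$, is called \emph{lethal} if its exponent of $y$ is negative. Lethal terms of $R_1$ are defined symmetrically. The next result is a criterion for $Y$ to become extinct alone.

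\begin{proposition}\label{kill}
Let $\ell$ be a lethal term of $R_2$. There is $\delta_0>0$ such that
\[
\PP_z\big(\{\tau_0^-(Y)<\infty\}\setminus\OO\big)\ge1/2\qquad\text{whenever }R_1(z)\le\delta_0\ell(z).
\]
\end{proposition}

\begin{proof}
Let $-r<0$ be the exponent of $y$ in $\ell$. We work on $\Omega_{1/2,K}$ with $K=32C_0$, which has probability at least $1/2$. As long as $\Lambda_1(t)\le1$, we have
\[
|\xi_t-\xi_0|\le K+2,\qquad \zeta_t\ge\zeta_0-K+\Lambda_2(t)/2.
\]
Since $R_1$ contains no negative power of $y$, it follows that $R_1(Z_t)\le CR_1(z)$. Also $R_2(Z_t)\ge\ell(Z_t)\ge c\ell(z)\e^{r\Lambda_2(t)/2}$. Therefore
\[
\Lambda_1(t)\le C\delta_0\int_0^t\e^{-r\Lambda_2(s)/2}\dd\Lambda_2(s)\le2C\delta_0/r\le1/2
\]
if $\delta_0$ is small. By continuity $\Lambda_1(\tau)\le1/2$, and Lemma \ref{good}(iii) gives the assertion.
\end{proof}

For $h>0$ put
\[
n_{h,i}:=h^{-2}D_i+h^{-\alpha_i}J_i,\qquad n_h:=n_{h,1}+n_{h,2}.
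\]
This is the rate at which the noise produces displacements of size $h$. The next proposition bounds from below, uniformly in $h$, the probability of such a displacement in a prescribed direction. Its proof, given in Section \ref{appendix}, uses an exponential test function with a large parameter, as does the irreducibility argument in \cite[Propositions 2.4 and 3.3]{XYZ}.

\begin{proposition}\label{force}
For each $L\ge1$ there is $\delta(L)>0$ with the following property. Let $0<h\le1$, let $\psi\in C^2(\RR^2)$ satisfy $|\partial_i\psi|,|\partial_i^2\psi|\le L$, and let $T\le\tau$ be a stopping time. Put
\[
W_t:=h^{-1}[\psi(Z_t)-\psi(Z_0)],\qquad H_t:=\int_0^tn_h(Z_s)\dd s,
\]
and let $\sigma$ be the first time at which $W_t\le-1$ or $H_t\ge1/L$. Suppose that for all $t<T\wedge\sigma$ we have $W_t\le L$ and, at the point $Z_t$,
\begin{equation}\label{forcehyp}
\Big|\sum_iR_i\partial_i\psi\Big|\le Lhn_h,\qquad
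\sum_in_{h,i}1_{\{|\partial_i\psi|\ge1/L\}}\ge n_h/L.
\end{equation}
Then $\PP\{T\le\sigma\}\ge\delta(L)$.
\end{proposition}

For nonnegative exponents the following consequence is \cite[Proposition 3.3]{XYZ}.

\begin{corollary}\label{irred}
From any initial state, $Z$ visits any given nonempty open set before $\tau$ with positive probability.
\end{corollary}

\begin{proof}
Let $T$ be the first time in a closed ball of centre $z_1$ and radius $r>0$ contained in the set. Take $h=1$ and $\psi(z)=-(1+|z-z_1|^2)^{1/2}$. Before $T\wedge\sigma$ the process lies in the compact set $\{\psi\ge\psi(Z_0)-1,\ |z-z_1|\ge r\}$, on which $|\nabla\psi|$, $n_{1,1}$ and $n_{1,2}$ are bounded away from $0$. So Proposition \ref{force} applies for large $L$. On $\{T\le\sigma\}$ the bound $H_T\le1$ gives $T<\infty$. Since $Z$ is bounded on $[0,T)$, we also have $T<\tau$.
\end{proof}

Thus, to prove that $\OO$ or an extinction event has positive probability, it suffices to do so for the initial states in some nonempty open set.

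Write $z\rightsquigarrow\gamma$ if $\xi\to\infty$ and $\zeta/\xi\to\gamma$. We call $\gamma\in(0,\infty)$ an \emph{upper barrier} if $\limsup_{z\rightsquigarrow\gamma}R_2/R_1<\gamma$, and a \emph{lower barrier} if $\liminf_{z\rightsquigarrow\gamma}R_2/R_1>\gamma$.

\begin{proposition}\label{barrier}
If there is an upper barrier $\gamma_+$, then $\PP\{\Lambda_1(\tau)=\infty\}>0$. If there is also a lower barrier $\gamma_-<\gamma_+$, then $\PP(\OO)>0$.
\end{proposition}

\begin{proof}
Put $\bar\xi_t:=\xi_0+\Lambda_1(t)$ and $\bar\zeta_t:=\zeta_0+\Lambda_2(t)$. Let $K=16C_0/\eps$ and $\xi_0,\zeta_0>K/\eps$. On $\Omega_{\eps,K}$, which has probability at least $1/2$, we have $|\xi_t-\bar\xi_t|\le\eps\bar\xi_t$ and $|\zeta_t-\bar\zeta_t|\le\eps\bar\zeta_t$. If $\eps$ is small enough, it follows that $R_2(Z_t)<\gamma_+R_1(Z_t)$ whenever $|\bar\zeta_t/\bar\xi_t-\gamma_+|\le\eps$. The continuous process $\gamma_+\bar\xi-\bar\zeta$ increases at such times. Hence it stays positive if $\zeta_0<\gamma_+\xi_0$, and then $\Lambda_1(\tau)=\infty$ by Lemma \ref{good}(iii). If also $\zeta_0>\gamma_-\xi_0$, then in the same way $\bar\zeta-\gamma_-\bar\xi$ stays positive and $\Lambda_2(\tau)=\infty$. Corollary \ref{irred} extends both conclusions to all initial states.
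\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}--\ref{t4}}\label{proofs}

\subsection{Preliminaries}

The \emph{order} of a monomial $cx^ky^l$ at $\gamma\in(0,\infty)$ is $k+\gamma l$. As $z\rightsquigarrow\gamma$, the monomial equals $x^{k+\gamma l+o(1)}$. A term in \eqref{principal} is \emph{leading} at $\gamma$ if its order is $m(\gamma)$. We call $\gamma$ \emph{balanced} if both $R_1$ and $R_2$ have a leading term. This is automatic when $F_\gamma$ has a zero.

\begin{lemma}\label{direction}
Almost surely on $\OO$, the limit $\Theta:=\lim\zeta_t/\xi_t$ exists and belongs to a deterministic finite subset of $[0,\infty]$. If $(R_2/R_1)(Z_t)$ converges in $[0,\infty]$, its limit is $\Theta$. If $0<\Theta<\infty$, then $\Theta$ is balanced.
\end{lemma}

\begin{proof}
Two monomials that are not proportional have the same order for at most one $\gamma$. So for $\gamma$ outside a finite set $\Sigma$ all leading terms are proportional, and $R_2/R_1$ has a limit $\varrho(\gamma)\in[0,\infty]$ as $z\rightsquigarrow\gamma$. The function $\varrho$ takes finitely many values. Adding them to $\Sigma$, we have $\varrho(\gamma)\ne\gamma$ for $\gamma\notin\Sigma$.

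On $\OO$ we have $\zeta_t/\xi_t\sim\pi_t:=\Lambda_2(t)/\Lambda_1(t)$. The function $\pi$ is locally absolutely continuous, with $\pi'=(R_1/\Lambda_1)(R_2/R_1-\pi)$. Each $\gamma\in(0,\infty)\setminus\Sigma$ has a neighbourhood such that, eventually, $\pi'_t$ has the sign of $\varrho(\gamma)-\gamma$ whenever $\pi_t$ lies in it. Hence $\liminf\pi_t<\gamma<\limsup\pi_t$ is impossible, and $\Theta$ exists.

The second assertion follows by integration, because $\Lambda_1(\tau)=\infty$. It shows that $\Theta\in\Sigma\cup\{0,\infty\}$. It also gives the last assertion, since $R_2/R_1$ tends to $0$ or $\infty$ as $z\rightsquigarrow\gamma$ when $\gamma$ is not balanced.
\end{proof}

For the rest of this subsection fix $\gamma\in(0,\infty)$, and write
\[
v:=\gamma\xi-\zeta,\quad u:=\e^v=yx^{-\gamma},\quad V_t:=\gamma\xi_t-\zeta_t,\quad
\OO_\gamma:=\OO\cap\{\Theta=\gamma\}.
\]

\begin{lemma}\label{noisy}
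Suppose that a lethal term of $R_2$ is leading at $\gamma$. Then almost surely on $\OO$ we have $\liminf V_t>-\infty$, and so $\Theta\le\gamma$. If moreover $\gamma$ is not quiet, then $V_t\to\infty$ almost surely on $\OO$.
\end{lemma}

\begin{proof}
The lethal term equals $cx^m\e^{-rv}$ with $r>0$, while $R_1\le Cx^m$ for $\xi\ge0$ and $v\le0$. By Proposition \ref{kill} there is $K_0>0$ such that
\begin{equation}\label{K0}
\PP_z(\OO)\le1/2\qquad\text{for }\xi\ge0,\ v\le-K_0.
\end{equation}
The first assertion follows from Proposition \ref{zeroone}.

Suppose that $\gamma$ is not quiet. Fix $K\ge K_0$, and let $|V_0|\le K$ and $\xi_0>0$. Let $T$ be the first time at which $V_t\le-K$ or $\xi_t\le0$. We apply Proposition \ref{force} with $h=1$ and $\psi=-v$. Before $T\wedge\sigma$ we have $\xi_t>0$ and $-K<V_t<K+1$. In this region $R_1+R_2\le Cx^m$, and $n_1\ge cx^m$ because a noise coefficient has order $m$. So the hypotheses hold with $L$ independent of the initial state, and $\PP\{T\le\sigma\}\ge\delta:=\delta(L)$.

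On $\{T\le\sigma\}$ we have $\Lambda_1(T)\le CH_T<\infty$. Hence on this event one of the following occurs:
\begin{itemize}
\item $T=\tau$ and $\OO$ fails;
\item $T<\tau$ and $Z_T$ lies in the region of \eqref{K0};
\item $\inf_t\xi_t\le0$.
\end{itemize}
By Lemma \ref{good}(i), the last event has probability at most $\delta/2$ for large $\xi_0$. The strong Markov property then gives $\PP_z(\OO)\le1-\delta/4$ for $|v|\le K$ and large $\xi$. By Proposition \ref{zeroone}, $|V_t|>K$ eventually on $\OO$. Since $K$ is arbitrary and $\liminf V_t>-\infty$, we get $V_t\to\infty$.
\end{proof}

If $R_2$ has a lethal term, then a lethal term of $R_2$ is leading for all large $\gamma$. By Lemma \ref{noisy} and symmetry, almost surely on $\OO$,
\begin{equation}\label{finite}
\Theta<\infty\ \text{ if }q<0\text{ or }\theta_2<1,\qquad\quad
\Theta>0\ \text{ if }p<0\text{ or }\theta_1<1.
\end{equation}

Now let $\gamma$ be balanced. Write the sum of the leading terms of $R_i$ as $x^mG_i(v)$, and put
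\[
\Phi(\xi,v):=\gamma-R_2/R_1,\qquad \phi(v):=\gamma-G_2(v)/G_1(v)=F_\gamma(\e^v)/G_1(v),
\]
where $R_2/R_1$ is expressed in the variables $(\xi,v)$. By \eqref{log},
\begin{equation}\label{V}
V_t=V_0+\int_0^t\Phi(\xi_s,V_s)\dd\Lambda_1(s)+M(t),\qquad M:=M_2-\gamma M_1.
\end{equation}
Each $x^{-m}R_i-G_i$ is a finite sum of terms $c\e^{-\eps\xi+lv}$ with $\eps>0$, and $G_1\ge c\e^{-C|v|}$. Hence there is a function $\omega(\xi,v)=C\e^{-\eps_0\xi+C|v|}$, with $\eps_0>0$, such that for $\xi\ge0$,
\begin{equation}\label{omega}
|\Phi-\phi|+|\partial_v\Phi-\phi'|+|\partial_\xi\Phi|\le\omega,
\qquad\text{and}\qquad S_1+S_2\le\omega R_1\ \text{ if $\gamma$ is quiet}.
\end{equation}
On $\OO_\gamma$ we have $V_t=o(\xi_t)$ and $\xi_t\sim\Lambda_1(t)$. Therefore
\begin{equation}\label{sum}
\omega(\xi_t,V_t)\to0\quad\text{and}\quad\int_0^\tau\omega(\xi_t,V_t)\dd\Lambda_1(t)<\infty\qquad\text{on }\OO_\gamma.
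\end{equation}

We also need a uniform version of \eqref{sum} when $\gamma$ is quiet. Let $U$ be a bounded open interval, and let $V_0\in U$ and $\xi_0\ge1$. Denote by $T_U$ the first time at which $V_t\notin U$ or $|M_1(t)|\ge1$. Then
\begin{equation}\label{window}
|\xi_t-\xi_0-\Lambda_1(t)|<1,\qquad \omega(\xi_t,V_t)\le C\e^{-\eps_0(\xi_0+\Lambda_1(t))},\qquad t<T_U.
\end{equation}
By \eqref{omega}, $\langle M_1\rangle_{T_U}\le C\e^{-\eps_0\xi_0}$, and so
\begin{equation}\label{exit}
\PP\{T_U<\tau,\ |M_1(T_U)|\ge1\}\le C\e^{-\eps_0\xi_0}.
\end{equation}

\begin{proposition}\label{trap}
If $\Cond{\gamma}$ holds, then $\PP(\OO)>0$.
\end{proposition}

\begin{proof}
Take $v_1<v_2$ with $\phi(v_1)\ge0\ge\phi(v_2)$. If $\phi(v_1)=0>\phi'(v_1)$, move $v_1$ slightly to the left, so that $\phi(v_1)>0$. If $\phi(v_2)=0>\phi'(v_2)$, move $v_2$ slightly to the right, so that $\phi(v_2)<0$. With $\eps:=\eps_0/4$, there is then $0<d<(v_2-v_1)/2$ such that
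\begin{equation}\label{ends}
\phi(v_1+w)\ge-\eps w,\qquad\phi(v_2-w)\le\eps w,\qquad0\le w\le d.
\end{equation}
Let $U=(v_1,v_2)$ and $V_0\in(v_1+d,v_2-d)$, and define
\[
\Pi_t:=\int_0^t\e^{\eps\Lambda_1(s)}\big\{[\Phi(\xi_s,V_s)-\phi(V_s)]\dd\Lambda_1(s)+\dd M(s)\big\}.
\]
By \eqref{omega} and \eqref{window}, both the variation of the drift of $\Pi$ and the bracket of its martingale part are at most $C\e^{-\eps_0\xi_0}$ up to $T_U$. Together with \eqref{exit}, this shows that for large $\xi_0$, with probability at least $1/2$,
\[
|\Pi_t|\le d/3\quad\text{and}\quad|M_1(t)|<1\qquad\text{for all }t\in[0,T_U]\cap[0,\tau).
\]
We work on this event. By \eqref{V},
\[
\e^{\eps\Lambda_1(t)}(V_t-v_1)=V_0-v_1+\int_0^t\e^{\eps\Lambda_1(s)}[\eps(V_s-v_1)+\phi(V_s)]\dd\Lambda_1(s)+\Pi_t.
\]
By \eqref{ends}, the integrand is nonnegative whenever the left side is in $(0,d)$. The left side starts above $d$, so by Lemma \ref{cross} it is positive on $[0,T_U]\cap[0,\tau)$. The same argument applies to $\e^{\eps\Lambda_1(t)}(v_2-V_t)$. Hence $T_U=\tau$ and $V$ is bounded. At least one of $\xi_t,\zeta_t$ tends to $\infty$, so both do, and $\OO$ occurs. Corollary \ref{irred} completes the proof.
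\end{proof}

\begin{proposition}\label{repel}
If $\gamma$ is quiet and $\e^{v_*}$ is a repelling zero of $F_\gamma$, then $\PP(\OO\cap\{V_t\to v_*\})=0$.
\end{proposition}

\begin{proof}
Since $\phi$ is analytic, there is $d>0$ such that $\phi'>0$ on $U\setminus\{v_*\}$, where $U:=(v_*-2d,v_*+2d)$. Consider the hereditary event
\[
E:=\OO\cap\{V_t\in U\text{ for all }t<\tau,\ V_t\to v_*\}.
\]
We show that $\PP_z(E)$ is bounded away from $1$ for $|v-v_*|\le d$ and large $\xi$. Every path in $E$ eventually stays in this region, so Proposition \ref{zeroone} then gives $\PP_z(E)=0$ for all $z$. The assertion follows from the Markov property at rational times.

\emph{Step 1: the distance and its scale.}
By Lemma \ref{curve} there are $\xi_*\ge0$ and $f\in C^2(\RR)$, with $|f'|\le\gamma/2$ and $f''$ bounded, such that $f(\xi)\to v_*$ as $\xi\to\infty$ and
\[
f(\xi)\in U,\qquad f'(\xi)=\Phi(\xi,f(\xi)),\qquad\xi\ge\xi_*.
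\]
Put $\psi(z):=\gamma\xi-\zeta-f(\xi)$. Then $\partial_1\psi\ge\gamma/2$ and $\partial_2\psi=-1$. For $\xi\ge\xi_*$ and $v\in U$, the mean value theorem and \eqref{omega} give
\begin{equation}\label{k}
\sum_iR_i\partial_i\psi=R_1[\Phi(\xi,v)-\Phi(\xi,f(\xi))]=k(z)R_1\psi,\qquad-C\e^{-\eps_0\xi}\le k(z)\le C.
\end{equation}
Let $|V_0-v_*|\le d$ and $\xi_0\ge\xi_*+1$. Define $h>0$ by $n_h(Z_0)=R_1(Z_0)$. By \eqref{omega}, $h\to0$ uniformly as $\xi_0\to\infty$. For $\xi\ge0$ and $v\in U$, each nonzero ratio $D_i/R_1$ or $J_i/R_1$ lies between two constant multiples of $\e^{-\eps\xi}$, for some $\eps\ge\eps_0$ depending on the ratio. By \eqref{window}, for $t<T_U$ we thus have
\begin{equation}\label{nh}
n_h(Z_t)\le C\e^{-\eps_0\Lambda_1(t)}R_1(Z_t),\qquad\text{and}\qquad
n_h(Z_t)\ge c_*R_1(Z_t)\ \text{ if }\Lambda_1(t)\le1,
\end{equation}
where $C$ and $c_*>0$ do not depend on $Z_0$.

\emph{Step 2: escape from distance $Kh$.}
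Let $\chi\in C^2(\RR)$ be even and nondecreasing on $[0,\infty)$, with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. For $K\ge1$ with $Kh\le1$ put $g:=\chi(\psi/(Kh))$. Then $|\partial_ig|\le C(Kh)^{-1}$ and $|\partial_i^2g|\le C(Kh)^{-2}$. Splitting the jump integrals at $w=Kh$ and using \eqref{nu}, we get
\[
|\NN g|\le Cn_{Kh}\le CK^{-1}n_h.
\]
Since $0\le w\chi'(w)\le C$, \eqref{k} gives $\sum_iR_i\partial_ig\ge-C\e^{-\eps_0\xi}R_1$ for $\xi\ge\xi_*$ and $v\in U$. By \eqref{window} and \eqref{nh},
\begin{equation}\label{neg}
\int_0^{T_U}(\LL g)^-(Z_t)\dd t\le C(K^{-1}+\e^{-\eps_0\xi_0})\le1/2,
\end{equation}
provided that we first fix $K$ large and then take $\xi_0$ large.

Let $T$ be the minimum of $T_U$ and the first time at which $|\psi(Z_t)|\ge Kh$. On $\{T<T_U\}$ we have $g(Z_T)=1$. Optional stopping and \eqref{neg} give
\[
\EE\big[g(Z_{T_U\wedge\rho_n});\,T<T_U\wedge\rho_n\big]\ge\tfrac12\PP\{T<T_U\wedge\rho_n\}.
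\]
On $E':=E\cap\{T_U=\tau\}$ we have $g(Z_{T_U\wedge\rho_n})\to0$. Since $g\le1$, it follows that
\begin{equation}\label{half}
\PP(\{T<T_U\}\setminus E')\ge\tfrac12\PP\{T<T_U\}.
\end{equation}

\emph{Step 3: reaching distance $Kh$.}
We apply Proposition \ref{force} to $h,\psi,T$, with $L\ge1/c_*$. Let $t<T\wedge\sigma$. Then $W_t\le2K$. Also $H_t<c_*$, so \eqref{nh} forces $\Lambda_1(t)<1$. By \eqref{k} and \eqref{nh}, at $Z_t$ we have
\[
\Big|\sum_iR_i\partial_i\psi\Big|\le CKhR_1\le CKc_*^{-1}hn_h.
\]
Thus the hypotheses hold with $L$ independent of $Z_0$, and $\PP\{T\le\sigma\}\ge\delta:=\delta(L)$.

On $\{T\le\sigma\}\cap E'$ we have $\Lambda_1(T)\le1$ and $\Lambda_1(T_U)=\infty$, so $T<T_U$. With \eqref{half} this yields
\[
\delta\le\PP\{T<T_U\}+\PP(\{T=T_U\}\setminus E')\le2[1-\PP(E')].
\]
Finally, $\PP(E\setminus E')\le C\e^{-\eps_0\xi_0}$ by \eqref{exit}. Hence $\PP(E)\le1-\delta/4$ for large $\xi_0$, as required.
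\end{proof}

We can now list the ways of approaching the origin while a lethal term is leading.

\begin{proposition}\label{key}
Suppose that $\PP(\OO_\gamma)>0$ and that a lethal term of $R_2$ is leading at $\gamma$. Then $q>0$, $\theta_2<1$, $\gamma=\beta$ and $m=\beta q$. Almost surely on $\OO_\gamma$, one of the following holds:
\begin{itemize}
\item[\rm(A)] $\Cond{\beta}$ holds, and $\e^{V_t}$ converges to a zero of $F_\beta$ that is not repelling;
\item[\rm(B)] condition {\rm(d)} of Theorem \ref{t2} holds, and $V_t\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{direction}, $\gamma$ is balanced. The function $G_1$ is positive and nondecreasing. If $by^q$ is lethal and leading, then $m<0$, and so every leading term of $R_2$ is lethal. Hence either all leading terms of $R_2$ are lethal, in which case $G_2$ decreases strictly to $0$, or
\begin{equation}\label{both}
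q\ge0,\qquad\theta_2<1,\qquad G_2(v)=b\e^{qv}+\eta_2\e^{(\theta_2-1)v}.
\end{equation}
In the latter case both terms have order $m$, so $\gamma=\beta$ and $m=\beta q$.

\emph{Step 1: $V_t$ converges in $(-\infty,\infty]$ on $\OO_\gamma$.}
If $\gamma$ is not quiet, then $V_t\to\infty$ by Lemma \ref{noisy}. Let $\gamma$ be quiet. By \eqref{omega} and \eqref{sum}, $\langle M\rangle_\tau<\infty$ on $\OO_\gamma$. By \eqref{V}--\eqref{sum}, it follows that
\begin{equation}\label{ode}
V_t-\int_0^t\phi(V_s)\dd\Lambda_1(s)\quad\text{has a finite limit}.
\end{equation}
Suppose that $\liminf V_t<\limsup V_t$. Strictly between these values there is a nontrivial interval on which $\phi\ge0$ throughout or $\phi\le0$ throughout. The process $V$ crosses it infinitely often in both directions. This contradicts \eqref{ode} and Lemma \ref{cross}, applied to $V$ or to $-V$. So $V_t$ converges, and the limit is not $-\infty$ by Lemma \ref{noisy}.

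\emph{Step 2: finite limits.}
Suppose that the limit is finite. Then $\gamma$ is quiet, and the limit is a zero of $\phi$ by \eqref{ode} and $\Lambda_1(\tau)=\infty$. There are at most countably many repelling zeros, and Proposition \ref{repel} excludes each of them. So $\Cond{\gamma}$ holds. In particular $F_\gamma$ is not strictly increasing, which forces \eqref{both} with $q>0$. This is case (A).

\emph{Step 3: the infinite limit.}
Suppose that $\OO_\gamma\cap\{V_t\to\infty\}$ has positive probability. On this event $(R_2/R_1)(Z_t)$ tends to $\lim_{v\to\infty}G_2(v)/G_1(v)$, by \eqref{omega} and \eqref{sum}. By Lemma \ref{direction} this limit is $\gamma$. Hence \eqref{both} holds, and there are two possibilities:
\begin{itemize}
\item $I_1$ is not leading. Then $G_1=a$, $q=0$ and $\beta a=b$, so $F_\beta(u)=-\eta_2u^{\theta_2-1}$.
\item $I_1$ is leading. Then $\kappa_1=q$ and $\beta\eta_1=b$, and comparing orders gives $\theta_1=1$. So $F_\beta(u)=\beta a1_{\{p=\beta q\}}-\eta_2u^{\theta_2-1}$.
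\end{itemize}
Assume that (d) fails. We claim that
\begin{equation}\label{small}
R_1\phi(v)\le C\e^{-\kappa_1v}S_2,\qquad\xi,v\ge0.
\end{equation}
Indeed, $\phi<0$ unless we are in the second case with $p=\beta q$. In that case $\hat q=q$, and so $R_1\le Cx^{\beta q}+\eta_1y^q\le Cy^q\le CS_2$, while $\phi(v)\le C\e^{-\kappa_1v}$.

Let $g(z):=\chi(v)$, where $\chi\in C^2(\RR)$ is nonnegative and nondecreasing, has bounded first and second derivatives, and equals $\ln v$ for $v\ge2$. Let $v$ be large. Then $\partial_i^2g\le-cv^{-2}$, and $\Delta_w^ig\le-cw^2v^{-2}$ for $w\le1$. By concavity, $\Delta_w^2g\le0$ for all $w$, and $\Delta_w^1g\le0$ for $\beta w\le v/2$. For the remaining $w$ we have $\Delta_w^1g\le\beta w/v$, and by \eqref{nu} these contribute at most $C\e^{-cv}$ to the integral. Hence $\NN g\le-cv^{-2}(S_1+S_2)$ for large $v$. With \eqref{omega} and \eqref{small} we obtain
\[
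\LL g=v^{-1}R_1\Phi+\NN g\le\omega R_1\qquad\text{for }\xi\ge0\text{ and large }v.
\]
By \eqref{sum}, $\int_0^\tau(\LL g)^+(Z_t)\dd t<\infty$ on $\OO_\gamma\cap\{V_t\to\infty\}$.

For each $n$, the process $g(Z_t)+n-\int_0^t(\LL g)^+(Z_s)\dd s$, stopped when the integral reaches $n$, is a nonnegative supermartingale. So $g(Z_t)$ is almost surely bounded on the event that the integral over $[0,\tau)$ is finite. This contradicts $V_t\to\infty$. Thus (d) holds, and in particular $q=\kappa_1>0$. This is case (B).
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

\begin{proof}
(i) If $q\ge0$ and $\theta_2\ge1$, then $R_2(Z_t)$ is bounded by Lemma \ref{good}(ii). So $\Lambda_2(\tau)<\infty$ on $\{\tau<\infty\}$, and $Y$ does not reach $0$. Otherwise $R_2$ has a lethal term $\ell$. The open set $\{R_1<\delta_0\ell\}$ is nonempty, as we see by fixing $x$ and letting $y\to0$. Proposition \ref{kill} and Corollary \ref{irred} give $\PP\{\tau_0^-(Y)<\infty\}>0$. The assertion for $X$ is symmetric.

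(ii) By (i) we may assume that both $R_1$ and $R_2$ have a lethal term. By Lemma \ref{direction} and \eqref{finite}, up to a null set $\OO$ is a finite union of events $\OO_\gamma$ with $0<\gamma<\infty$ and $\PP(\OO_\gamma)>0$. Fix such a $\gamma$. If a lethal term of $R_1$ or $R_2$ is leading, then $m(\gamma)>0$ by Proposition \ref{key} or its symmetric version, and so $R_1(Z_t)\to0$ on $\OO_\gamma$. If no lethal term is leading, then the leading terms contain no negative power of $x$ or $y$. They dominate the other terms as $z\rightsquigarrow\gamma$, so $R_1(Z_t)$ is bounded on $\OO_\gamma$. In both cases $\Lambda_1(\tau)=\infty$ forces $\tau=\infty$. Now (ii) follows from Lemma \ref{good}(iii).

(iii) Let $p<0$, say. On $\{\tau=\infty\}$ we have $\xi_t\sim\Lambda_1(t)\to\infty$, and so $\Lambda_1'(t)\ge a\e^{|p|\Lambda_1(t)/2}$ eventually. Then $\Lambda_1$ becomes infinite in finite time, which is impossible before $\tau$.
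\end{proof}

By Theorem \ref{t1}(ii), $\OO=\{\tau_0^-=\infty\}$ up to a null set. In view of Theorem \ref{t1}(i), to prove Theorems \ref{t2} and \ref{t3} it remains to decide when $\PP(\OO)>0$.

\subsection{Proof of Theorem \ref{t2}}\label{s33}

\begin{proof}
We use $u,v,V$ with $\gamma=\beta$. Note that
\begin{equation}\label{I2}
I_2=\eta_2y^qu^{\theta_2-1-q}=\eta_2x^{\beta q}u^{\theta_2-1}.
\end{equation}

\emph{Sufficiency.} Since $X$ does not reach $0$, we have $\OO=\{\Lambda_1(\tau)=\infty\}$ almost surely. Under (a), $R_2/R_1\to0$ as $z\rightsquigarrow\beta$, so $\beta$ is an upper barrier. For $0<\gamma<\beta$ we have $R_2\sim by^q$ as $z\rightsquigarrow\gamma$. Under (b), $R_1\ge a$, so each $\gamma\in(b/a,\beta)$ is an upper barrier. Under (c), $R_1\ge\eta_1y^q$, so each $\gamma\in(b/\eta_1,\beta)$ is an upper barrier. In these three cases Proposition \ref{barrier} gives $\PP(\OO)>0$. Under (e) we use Proposition \ref{trap}.

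Suppose that (d) holds. Since $\hat q>q$, we have $A_2=by^q+S_2$. Also $\beta I_1=by^q$. Hence
\[
V_t=V_0+\int_0^t(\beta A_1-I_2)(Z_s)\dd s-Q_2(t)+M_2(t)-\beta M_1(t).
\]
By \eqref{I2} and $p=\beta q$, there is $v_1$ such that $\beta A_1-I_2\ge\beta A_1/2\ge\beta S_1/2$ for $v\ge v_1$. We work on $\Omega_{1/2,K}$ with $K=32C_0$, and take $\zeta_0>K$. Then $\zeta_t\ge\Lambda_2(t)/2$, and so
\[
S_2(Z_t)\le C\e^{-(\hat q-q)\Lambda_2(t)/2}R_2(Z_t),\qquad Q_2(\tau)\le C_1
\]
for a constant $C_1$. Up to and including the first time at which $V_t\le v_1$, we therefore have
\[
V_t\ge V_0-(1+\beta)K-3C_1/2.
\]
If $V_0$ is large, the right side exceeds $v_1$, and so $V_t>v_1$ for all $t<\tau$. Then $\zeta_t\le\beta\xi_t-v_1$, and $\Lambda_1(\tau)=\infty$ by Lemma \ref{good}. Corollary \ref{irred} gives $\PP(\OO)>0$ for all initial states.

\emph{Necessity.} Suppose that $\PP(\OO)>0$ and that (a) fails. Then $I_2$ is leading at $\beta$, so $\Theta\le\beta$ on $\OO$ by Lemma \ref{noisy}. If $\PP(\OO_\beta)>0$, then (d) or (e) holds by Proposition \ref{key}.

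Consider now the event $\OO\cap\{\Theta<\beta\}$, on which $x,y\to0$ and $u\to\infty$ along the path. By \eqref{I2}, $R_2\sim by^q$. Furthermore,
\[
A_1/y^q\sim ax^{p-\beta q}u^{-q},\qquad
I_1/y^q=\eta_1x^{\theta_1-1}y^{\kappa_1-q}=\eta_1x^{\theta_1-1+\beta\kappa_1-\beta q}u^{\kappa_1-q}.
\]
All the exponents of $x$ here are nonnegative. Use the first expression for $I_1/y^q$ if $\kappa_1\ge q$, and the second if $\kappa_1<q$. We get
\[
R_1/R_2\to(a/b)1_{\{p=q=0\}}+(\eta_1/b)1_{\{\theta_1=1,\ \kappa_1=q\}}.
\]
By Lemma \ref{direction} this limit equals $1/\Theta>1/\beta$. At most one of the indicators is nonzero, because $\kappa_1>0$. So if $\OO\cap\{\Theta<\beta\}$ has positive probability, then (b) or (c) holds.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}\label{s34}

\begin{proof}
The order of $I_1$ at $\gamma$ is $p+\kappa_1(\gamma-\beta')$, and that of $I_2$ is $\gamma q+(q+1-\theta_2)(\beta-\gamma)$. Therefore
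\begin{equation}\label{inside}
R_2/R_1\sim(b/a)y^qx^{-p}\qquad\text{as }z\rightsquigarrow\gamma\in(\beta',\beta).
\end{equation}

\emph{Sufficiency.} Put $\gamma_0:=b/a$ under (a), and $\gamma_0:=p/q$ under (b). By \eqref{inside}, each point of $(\beta',\gamma_0)$ is a lower barrier and each point of $(\gamma_0,\beta)$ is an upper barrier. Proposition \ref{barrier} gives $\PP(\OO)>0$. Under (c) we use Proposition \ref{trap}.

\emph{Necessity.} We first show that
\begin{equation}\label{forced}
\Cond{\beta}\ \text{ implies }\ q>0\ \text{ and }\ p=\beta q=m(\beta).
\end{equation}
Under $\Cond{\beta}$ the value $\beta$ is balanced, so both $by^q$ and $I_2$ are leading. If $q=0$, then $F_\beta$ is strictly increasing, contrary to $\Cond{\beta}$. Suppose that $ax^p$ is not leading. Then $I_1$ is leading, so $\beta(\kappa_1-q)=1-\theta_1>0$. Hence
\[
u^{-q}F_\beta(u)=\beta\eta_1u^{\kappa_1-q}-b-\eta_2u^{\theta_2-1-q}
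\]
is strictly increasing, again contrary to $\Cond{\beta}$. This proves \eqref{forced}.

Let $\PP(\OO)>0$. By Lemma \ref{direction} and \eqref{finite}, on $\OO$ the variable $\Theta$ takes finitely many values, all in $(0,\infty)$ and balanced. Let $\gamma$ be any value with $\PP(\OO_\gamma)>0$.

Suppose that neither $I_1$ nor $I_2$ is leading at $\gamma$. Then $p=\gamma q$ and $\beta'<\gamma<\beta$. If $q>0$, this is (b). If $q=0$, then $p=0$, and $\gamma=b/a$ by \eqref{inside} and Lemma \ref{direction}. This is (a).

Suppose that $I_2$ is leading. Since $\theta_1\ne1$, Proposition \ref{key} shows that $\gamma=\beta$ and that $\Cond{\beta}$ holds. By \eqref{forced} we have $p,q>0$ and $\beta'\le\gamma=p/q$. This is (c).

If $I_1$ is leading, exchange the roles of $X$ and $Y$. This replaces $(\beta',\gamma,\beta)$ by $(1/\beta,1/\gamma,1/\beta')$ and preserves quietness. The function $\tilde F$ of the exchanged system satisfies
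\[
\tilde F_{1/\gamma}(u^{-1/\gamma})=-\gamma^{-1}u^{-m/\gamma}F_\gamma(u).
\]
So (c) is unchanged by the exchange, and we again obtain (c) with $\gamma=p/q$.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}

\begin{proof}
Under $\Cond{\beta}$, the function $F_\beta$ is a combination of at most four powers of $u$ and is negative near $0$. By Descartes' rule it has at most three positive zeros, counted with multiplicity. A zero that is not repelling either has even multiplicity or is a change of sign from $+$ to $-$. Each change of this kind is preceded by its own change from $-$ to $+$. Two such zeros would thus require a total multiplicity of at least four, so $u_*$ is unique.

On $\OO\cap\{\Theta<\beta\}$ we have $Y_tX_t^{-\beta}\to\infty$. If $\Theta\ge\beta$, then $\Theta$ is finite by \eqref{finite} and is balanced, so $I_2$ is leading at $\Theta$ and Proposition \ref{key} applies. This proves (i) when $\Cond{\beta}$ fails.

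Suppose that $\Cond{\beta}$ holds. For (i) we must exclude $\Theta<\beta$ and case (B) of Proposition \ref{key}. First let $\theta_1\ge1$. Condition (a) of Theorem \ref{t2} fails because $\beta$ is balanced. Conditions (b)--(d) fail because each would make $F_\beta$ strictly increasing. So (B) is excluded, and $\Theta<\beta$ is excluded by the last part of Subsection \ref{s33}. Now let $\theta_1<1$. Then (B) is impossible. Moreover, $p,q>0$ and $p/q=\beta$ by \eqref{forced}, and Subsection \ref{s34} shows that $\Theta=p/q$ on $\OO$. This proves (i).

The identity \eqref{I2} holds for every $\theta_1$. Together with (i) it shows that, on $\OO$,
\[
\Lambda_2'(t)=R_2(Z_t)\sim b_*\e^{-q\zeta_t},\qquad b_*:=b+\eta_2u_*^{\theta_2-1-q}.
\]
Recall that $\zeta_t\sim\Lambda_2(t)$. If $q=0$, then $F_\beta$ is positive or strictly increasing, so $u_*=\infty$ and $\zeta_t\sim bt$. If $q>0$, then $\Lambda_2'=\e^{-(q+o(1))\Lambda_2}$, and integration gives $\zeta_t\sim q^{-1}\ln t$. This proves (ii).

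Finally let $\hat q>q>0$. Then $S_2(Z_t)\le\e^{-c\Lambda_2(t)}R_2(Z_t)$ eventually, so $Q_2(\infty)<\infty$ and $M_2$ converges. Thus $\zeta_t=\Lambda_2(t)+k+o(1)$ for a finite random variable $k$. The derivative of $\e^{q(\Lambda_2(t)+k)}$ tends to $qb_*$. Hence $Y_t^{-q}\sim qb_*t$, which is (iii).
\end{proof}

\section{Appendix}\label{appendix}

\begin{lemma}\label{cross}
Let $f(t)=\int_0^tk(s)\dd s+\Pi_t$, where $k$ is locally integrable and $\Pi$ is c\`adl\`ag. Let $d_1<d_2$, and suppose that $k(s)\ge0$ whenever $d_1<f(s)<d_2$. If $t_1<t_2$, $f(t_1)\ge d_2$ and $f(t_2)\le d_1$, then
\[
\sup_{t_1\le s\le t\le t_2}|\Pi_t-\Pi_s|\ge d_2-d_1.
\]
\end{lemma}

\begin{proof}
Let $t$ be the first time after $t_1$ with $f(t)\le d_1$, and let $s:=\sup\{r\in[t_1,t):f(r)\ge d_2\}$. Then $k\ge0$ on $(s,t)$. Choose $r_n\in[t_1,s]$ with $r_n\to s$ and $f(r_n)\ge d_2$. We have
\[
d_1-d_2\ge f(t)-f(r_n)\ge\int_{r_n}^sk(r)\dd r+\Pi_t-\Pi_{r_n},
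\]
and the integral tends to $0$.
\end{proof}

\begin{lemma}\label{curve}
Let $\gamma$ be balanced, and suppose that $(v-v_*)\phi(v)>0$ for $0<|v-v_*|\le d$. Then there are $\xi_*\ge0$ and $f\in C^2(\RR)$ such that $|f'|\le\gamma/2$, $f''$ is bounded, $f(\xi)\to v_*$ as $\xi\to\infty$, and
\[
|f(\xi)-v_*|\le d,\qquad f'(\xi)=\Phi(\xi,f(\xi)),\qquad\xi\ge\xi_*.
\]
\end{lemma}

\begin{proof}
By \eqref{omega}, for each $0<r\le d$ there is $\xi(r)\ge0$ such that
\[
\Phi(\xi,v_*-r)<0<\Phi(\xi,v_*+r),\qquad\xi\ge\xi(r).
\]
Solve $f_n'=\Phi(\xi,f_n)$ backwards from $f_n(n)=v_*$. These inequalities show that $|f_n-v_*|<r$ on $[\xi(r),n]$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a solution $f$ on $[\xi(d),\infty)$ with $|f-v_*|\le d$ and $f(\xi)\to v_*$. By \eqref{omega}, $f'(\xi)\to0$, and $f''=\partial_\xi\Phi+f'\partial_v\Phi$ is bounded.

Choose $\xi_*\ge\xi(d)+1$ with $|f'|\le\gamma/2$ on $[\xi_*-1,\infty)$. Redefine $f$ on $(-\infty,\xi_*)$ by multiplying its derivative by a smooth function with values in $[0,1]$ that vanishes on $(-\infty,\xi_*-1]$ and equals $1$ on $[\xi_*,\infty)$.
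\end{proof}

\begin{proof}[Proof of Proposition \ref{force}]
In this proof $c$ and $C$ depend only on $L,\alpha_1,\alpha_2$. For $\lambda\ge1$ let $\chi\in C^2(\RR)$ be nondecreasing, equal to $\e^{\lambda w}$ for $w\le L+1$, constant for $w\ge L+2$, and at most $\e^{\lambda(L+2)}$. Put $g(z):=\chi(h^{-1}[\psi(z)-\psi(Z_0)])$. We estimate $\LL g$ at $z=Z_t$ for $t<T\wedge\sigma$. By \eqref{forcehyp} and $h\le1$,
\[
g^{-1}\sum_iR_i\partial_ig\ge-\lambda Ln_h,\qquad
g^{-1}\partial_i^2g\ge h^{-2}[\lambda^2(\partial_i\psi)^2-\lambda L].
\]
For the jump terms let $d_i(w):=h^{-1}[\psi(z-w\mathbf e_i)-\psi(z)]$. Then
\[
|d_i(w)|\le Lw/h,\qquad|d_i(w)+w\partial_i\psi(z)/h|\le Lw^2/(2h).
\]
Since $W_t\le L$ and $g\ge0$,
\[
g^{-1}\Delta_w^ig\ge
\begin{cases}
[\e^{\lambda d_i(w)}-1-\lambda d_i(w)]-\lambda Lw^2/(2h),&w\le h/L,\\
-1-\lambda Lw/h,&w>h/L.
\end{cases}
\]
The expression in square brackets is nonnegative. By \eqref{nu}, the other terms have $\nu_i$-integral at least $-C\lambda h^{-\alpha_i}$.

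Suppose that $|\partial_i\psi(z)|\ge1/L$. For $w\le h/(\lambda L^2)$ we then have $|d_i(w)|\ge w/(2Lh)$ and $|\lambda d_i(w)|\le1$. For these $w$ the expression in square brackets is at least $\lambda^2w^2/(16L^2h^2)$. By \eqref{nu}, its $\nu_i$-integral is at least $c\lambda^{\alpha_i}h^{-\alpha_i}$. Adding the estimates and using the second inequality in \eqref{forcehyp}, we get
\[
\LL g\ge(c\lambda^{\alpha_1\wedge\alpha_2}-C\lambda)n_hg.
\]
Since $\alpha_1\wedge\alpha_2>1$, we can fix $\lambda=\lambda(L)$ so that the right side is at least $\lambda L(L+3)n_hg$.

The process $g(Z_t)\e^{-\lambda L(L+3)H_t}$, stopped at $T\wedge\sigma$, is then a submartingale. It starts from $1$ and is bounded by $\e^{\lambda(L+2)}$. On $\{\sigma<T\}$ its final value is at most $\e^{-\lambda}$, because $W_\sigma\le-1$ or $H_\sigma\ge1/L$. Hence
\[
1\le\e^{-\lambda}+\e^{\lambda(L+2)}\PP\{T\le\sigma\},
\]
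and the assertion holds with $\delta(L)=(1-\e^{-\lambda})\e^{-\lambda(L+2)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Grey} Grey, D.R. (1974): Asymptotic behaviour of continuous time, continuous state-space branching processes. \emph{J. Appl. Probab.} {\bf 11}, 669--677.

\bibitem{JXXY} Ji, L., Xiong, J., Xu, W. and Yang, X. (2026): Extinction and extinguishment properties for a nonlinear predator-prey branching model. arXiv:2608.30178.

\bibitem{LYZ} Li, P.-S., Yang, X. and Zhou, X. (2019): A general continuous-state nonlinear branching process. \emph{Ann. Appl. Probab.} {\bf 29}, 2523--2555.

\bibitem{MYZ} Ma, S., Yang, X. and Zhou, X. (2021): Boundary behaviors for a class of continuous-state nonlinear branching processes in critical cases. \emph{Electron. Commun. Probab.} {\bf 26}.

\bibitem{Pem90} Pemantle, R. (1990): Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Ann. Probab.} {\bf 18}, 698--712.

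\bibitem{Pem07} Pemantle, R. (2007): A survey of random processes with reinforcement. \emph{Probab. Surv.} {\bf 4}, 1--79.

\bibitem{RT} Raimond, O. and Tarr\`es, P. (2023): Non-convergence to unstable equilibriums for continuous-time and discrete-time stochastic processes. arXiv:2311.02978.

\bibitem{RXYZ} Ren, Y.-X., Xiong, J., Yang, X. and Zhou, X. (2022): On the extinction-extinguishing dichotomy for a stochastic Lotka-Volterra type population dynamical system. \emph{Stochastic Process. Appl.} {\bf 150}, 50--90.

\bibitem{XYZ} Xiong, J., Yang, X. and Zhou, X. (2026): Extinction behaviour for competing continuous-state population dynamics. \emph{Stochastic Process. Appl.}; arXiv:2412.00376. Numbering refers to the arXiv version.

\bibitem{XYZ2} Xiong, J., Yang, X. and Zhou, X. (2026): Extinction behaviour for mutually enhancing continuous-state population dynamics. arXiv:2603.16190.

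\end{thebibliography}

\end{document}
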